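# A stable and geodesically complete bounce in Born-Infeld gravity with scalar matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Eddington-inspired Born-Infeld gravity with parameter $\epsilon>0$, coupled to one canonical scalar field. When the potential has a minimum at $V=-1/\epsilon$ with $\epsilon V''>3/2$, we find a past attractor that is neither of the loitering nor of the maximal-pressure type. The physical metric contracts there like de Sitter space, and anisotropies decay towards the past. For an explicit class of potentials, we prove that all but finitely many of the flat isotropic histories ending in a given de Sitter vacuum start from this attractor and bounce smoothly. These solutions are globally and nonlinearly stable on the three-torus, without any symmetry assumption: all nearby data give a physical metric that is timelike and null geodesically complete in both directions, with bounded curvature invariants and density. In contrast, tensor modes are unbounded on past-eternal solutions if the potential stays away from $-1/\epsilon$, or if $0<\epsilon V''<3/2$ at the minimum. The construction works for every $\epsilon>0$ and can leave the late-time potential unchanged.

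## 1. Introduction

Scalar fields are the usual way to model inflation and dark energy, but in General Relativity (GR) they do not remove the initial singularity of a spatially flat expanding universe. One may instead modify gravity at high density. A satisfactory modification should give a complete space-time and recover GR at late times. It should also keep these properties when exact homogeneity and isotropy are given up.

Eddington-inspired Born-Infeld (EiBI) gravity [1,2] is a much studied candidate. Depending on the sign of its parameter $\epsilon$, it replaces the Big Bang by a bounce or by a loitering phase. Benisty, Olmo and Rubiera-Garcia [3] obtained such Friedmann-Lemaître-Robertson-Walker (FLRW) solutions for a massless scalar field, followed the massive case numerically, and compared the theory with data. They left stability under tensor perturbations open.

Earlier results on stability are mostly negative. Tensor modes diverge at the $\epsilon<0$ bounce and grow without bound into the loitering past [4–6]. For $\epsilon>0$, a scalar potential can produce a bounce [5,7] across which the tensor equation is regular [5], but this does not control the remote past. For a field of mass $\mu$, Cho, Kim and Moon [8] traced that past to a state of maximal pressure with $a\propto e^{2\mu t/3}$. There the density is unbounded, and null geodesics are incomplete because $\int_{-\infty}a\,dt$ converges. Kim [9] extended this state to other potentials and to anisotropic models, and noticed that it contracts if $V\to-1/\epsilon$ at large field values. We know of no previous EiBI cosmology that has been shown to remain complete under general perturbations.

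The aim of this work is to construct one, with the same action as in [3]. The key step is to let the potential touch $-1/\epsilon$ at a sufficiently steep minimum. The auxiliary metric then has an ekpyrotic beginning, which is known to suppress anisotropy [10], while the physical metric has an infinite de Sitter past.

Related stability theorems exist in GR for a canonical scalar, both for ekpyrotic singularities [11] and for de Sitter futures [12]. They do not apply here, because our Einstein-frame field is non-canonical and has its own sound cone. We give a direct proof that treats both ends at once. The use of a transported frame, and the interpolation between decaying low-order and growing high-order norms, follow Fournodavlos, Rodnianski and Speck [13].

Sec. 2 sets up the equations and Sec. 3 constructs the bounces. Sec. 4 treats tensor modes and shows why the conditions on the potential are needed. Sec. 5 proves the main result, nonlinear stability. Sec. 6 addresses late-time viability, and Sec. 7 concludes.

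## 2. Eddington-inspired Born-Infeld gravity

### 2.1. Action and Einstein-frame equations

In units $8\pi G=1$, the action is

$$
\mathcal S=\frac1\epsilon\int d^4x\left[\sqrt{-\det(g_{\mu\nu}+\epsilon R_{(\mu\nu)}(\Gamma))}-\sqrt{-g}\right]-\frac12\int d^4x\sqrt{-g}\,(X+2V),
$$

where $X=g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ and the constant $\lambda$ of [3] has been absorbed into $V$. The connection is the Levi-Civita connection of an auxiliary metric $q$, and the field equations are [1,2]

$$
q_{\mu\nu}=g_{\mu\nu}+\epsilon R_{\mu\nu}(q),\qquad \sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-\epsilon T^{\mu\nu}),\qquad \Box_g\phi=V'. \tag{1}
$$

Primes denote $\phi$-derivatives. We take $\epsilon>0$. In derivations we set $\epsilon=1$ by rescaling lengths, and we restore it in the statements. Define

$$
W=1+\epsilon V,\qquad y=-\frac{\epsilon X}{2W},\qquad Q=(1+y)^{-1/2}(1-y)^{-3/2},\qquad E=(2y-1)Q .
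$$

We work in the domain $W>0$, $-\frac12<y<1$.

The matrix $\delta^\mu_\nu-T^\mu{}_\nu$ has eigenvalue $W(1+y)$ along $\partial\phi$ and $W(1-y)$ transversally. The second equation in (1) therefore gives $\sqrt{-q}=\sqrt{-g}\,W^2/Q$ and

$$
g_{\mu\nu}=\frac{q_{\mu\nu}}{W\sqrt{1-y^2}}-\frac{\partial_\mu\phi\,\partial_\nu\phi}{W(1+y)} . \tag{2}
$$

For $Z=q^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ one finds

$$
Z=-2y(1+y)Q,\qquad \frac{dZ}{dy}=-\frac{2(1+2y)Q}{1-y}<0 .
$$

Hence $y$ is a smooth function of $Z$ alone, defined for $Z<2/(3\sqrt3)$.

From now on $\nabla$ and $R_{\mu\nu}$ refer to $q$. The scalar equation reads $\nabla_\mu[\nabla^\mu\phi/(W(1+y))]=W'Q/W^2$. Expanding it and using (2), we find that (1) is equivalent to

$$
R_{\mu\nu}=\Big(1-\frac1{W\sqrt{1-y^2}}\Big)q_{\mu\nu}+\frac{\partial_\mu\phi\,\partial_\nu\phi}{W(1+y)},\qquad
\mathcal G^{\mu\nu}\nabla_\mu\nabla_\nu\phi=-\frac{W'}{W}(1+y)E, \tag{3}
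$$

where

$$
\mathcal G^{\mu\nu}=q^{\mu\nu}+\frac{1-y}{(1+y)(1+2y)Q}\,\nabla^\mu\phi\,\nabla^\nu\phi .
$$

These are the equations of GR with matter Lagrangian $Q/W-1$, an instance of the correspondence in [14]. Relative to $q$, the eigenvalue of $\mathcal G$ along $\partial\phi$ is $1/c_s^2$, with

$$
c_s^2=\frac{1+2y}{1+2y^2}>0 .
$$

Thus $\mathcal G$ is Lorentzian throughout the domain.

We use the standard local theory of such systems [15,16]. In generalized harmonic gauge, (3) reduces to a symmetric hyperbolic system. Smooth data that satisfy the constraints, on a compact slice spacelike for both $q$ and $\mathcal G$, have a local development that is unique up to diffeomorphisms. On a compact time interval covered by a given solution, nearby data also have solutions, and these depend continuously on the data in high Sobolev norms (Cauchy stability).

### 2.2. Cosmological equations

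Let $g=-dt^2+a^2d\vec x^{\,2}$ and $q=-dT^2+\tilde a^2d\vec x^{\,2}$, with Hubble rates $H$ and $\tilde H$. Put $v=d\phi/dT$. Then $v^2=2y(1+y)Q$, so $y\in[0,1)$ is a smooth function of $v$ that increases with $|v|$. The function $E$ increases with $y$ from $-1$ to $\infty$. Equations (2) and (3) give

$$
dT^2=\frac{W\,dt^2}{(1+y)Q},\qquad \tilde a^2=W\sqrt{1-y^2}\,a^2,\qquad 3\tilde H^2=1+\frac EW,\qquad \frac{d\tilde H}{dT}=-\frac{yQ}{W}\le0 . \tag{4}
$$

(These agree with the Friedmann equation of [8]. The one printed in [3] lacks a factor $|\Omega|^{-1/2}=Q/W^2$ under its square root.)

To resolve the zeros of $W$, set

$$
U=\sqrt W,\qquad d\tau=dT/U,\qquad h=U\tilde H,\qquad \mathcal H=h-U'v,\qquad \Theta=3h-U'v .
$$

The evolution equations become

$$
\phi_\tau=Uv,\qquad v_\tau=c_s^2\,[\,2U'(1+y)E-3hv\,],\qquad h_\tau=-\Theta h+W-(1-y^2)^{-1/2}, \tag{5}
$$

with the constraint $\mathcal C\equiv3h^2-W-E=0$. On the constraint surface, $h_\tau=U'vh-yQ$. Using $dE/dv=v/[c_s^2(1+y)]$, one checks that every solution of (5) satisfies

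$$
\mathcal C_\tau=-2\Theta\,\mathcal C . \tag{6}
$$

Finally, $\mathcal H=\partial_\tau\ln(\tilde a/U)$. By (4), an equilibrium of (5) therefore describes a physical de Sitter metric with

$$
H=\mathcal H/\sqrt{(1+y)Q}. \tag{7}
$$

## 3. Bouncing solutions

### 3.1. The potentials

We call a smooth potential *admissible* if there are $\phi_1<0<\phi_2$ with the following properties.

- **(V1)** $V>-1/\epsilon$ on $(\phi_1,\phi_2)$. At both endpoints $V=-1/\epsilon$, $V'=0$, and $m_j^2\equiv V''(\phi_j)$ satisfies $\epsilon m_j^2>3/2$.
- **(V2)** The critical points in $(\phi_1,\phi_2)$ are nondegenerate, and $\phi=0$ is a local minimum with $V(0)=\Lambda>0$.

A polynomial example is

$$
1+\epsilon V=(1+\epsilon\Lambda)\Big(1-\frac{\phi^2}{f^2}\Big)^2\Big(1+b\,\frac{\phi^2}{f^2}\Big),\qquad b>2,\quad 0<f\le4 .
$$

Here $\epsilon m_j^2=8(1+b)(1+\epsilon\Lambda)/f^2$.

Because the zeros of $W$ are double, $U$ extends smoothly through them as a signed square root, with $2U'(\phi_j)^2=m_j^2$. The system (5) is then smooth up to and across the invariant planes $U=0$.

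**Theorem 1.** *Let $\epsilon>0$ and let $V$ be admissible. The flat FLRW solutions that approach the vacuum $\phi=0$, $H=\sqrt{\Lambda/3}$ in the future form a nonempty open set. Apart from finitely many orbits, each exists for all $t\in\mathbb R$, with both metrics smooth and nondegenerate. As $t\to-\infty$, it satisfies $\phi\to\phi_j$ for $j=1$ or $2$, $y\to y_*$ and $H\to-H_-$, where $y_*\in(\frac12,1)$ and $H_->0$ are fixed by*

$$
\epsilon m_j^2=M(y_*),\qquad M(y)\equiv\frac{3y}{(1+y)(2y-1)},\qquad H_-^2=\frac{1+y_*}{3\epsilon\,(2y_*-1)} . \tag{8}
$$

*In particular, it passes smoothly from contraction to expansion.*

The proof occupies the next two subsections.

### 3.2. The two de Sitter ends

Call an equilibrium of (5) on $\mathcal C=0$ a *stable end* if $\mathcal H_*>0$, $\Theta_*>0$, and all three eigenvalues of the linearization have negative real part. A star denotes the value at the equilibrium.

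At an interior critical point of $W$ with $W>1$, there is an equilibrium with $v=0$ and $h=\sqrt{(W-1)/3}$. By (6), its eigenvalue transverse to the constraint surface is $-6h$. The other two are the roots of

$$
z^2+3hz+W''=0 . \tag{9}
$$

The vacuum $\phi=0$ is therefore a stable end, and its basin of attraction is open and nonempty.

Next take $\phi=\phi_1$, where $U=0$ and $U'=m/\sqrt2$ with $m=m_1$. The point $\phi_2$ is treated by reflecting $\phi$. Look for an equilibrium with $v,h>0$. The constraint and the equation $v_\tau=0$ give

$$
3h^2=E,\qquad v=2U'(1+y)h .
$$

These imply $U'vh=yQ$, so $h_\tau=0$ as well. Squaring the second relation gives $m^2=M(y)$. Since $3/M=2y+1-1/y$, the function $M$ decreases from $\infty$ to $3/2$ on $(\frac12,1)$, with nonzero derivative. The equilibrium thus exists, and is unique, exactly when $m^2>3/2$.

At this equilibrium,

$$
p\equiv\frac{h}{U'v}=\frac{2y_*-1}{3y_*}\in\Big(0,\frac13\Big),\qquad \mathcal H_*=-(1-p)U'v<0,\qquad \Theta_*=-(1-3p)U'v<0 .
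$$

Substitution in (7) gives the value of $H_-$ in (8). In the Einstein frame, $U\propto T$ and $\tilde a\propto T^p$ to leading order, which is ekpyrotic behaviour. Power laws of this kind are familiar for Lagrangians proportional to $\phi^{-2}$ [17].

On the constraint surface, wherever $y>\frac12$ and $v,h,U'>0$, the equation for $v$ can be written as

$$
\partial_\tau\ln v=U'v\,\frac{c_s^2(2y-1)}{y}\left[1-\sqrt{\Big(1+\frac WE\Big)\frac{M(y)}{2U'^2}}\,\right]. \tag{10}
$$

The eigenvalue along the invariant line $U=0$ is positive, because $dM/dy<0$. The eigenvalue of $\phi-\phi_1$ is $U'v>0$, and the transverse one is $-2\Theta_*>0$. Consequently, the time reversal $(\tau,v,h)\to(-\tau,-v,-h)$ turns this equilibrium into a stable end.

### 3.3. Evolution towards the past

Take a solution in the basin of the vacuum and follow it backwards over its maximal interval. The field stays in $(\phi_1,\phi_2)$, since the planes $U=0$ are invariant. By (4), $\tilde H$ is positive and does not decrease towards the past. There are two cases.

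*Bounded $\tilde H$.* Then $h$ and $E=W(3\tilde H^2-1)$ are bounded, and hence so is $v$. The orbit has a compact, connected, invariant past limit set, on which $h=\tilde H_\infty U$ for a constant $\tilde H_\infty>0$.

This set contains no point with $U=0$. Along the orbit of such a point we would have $h\equiv0$, hence $E=0$ and $y=\frac12$. That gives $h_\tau=-Q/2\ne0$, a contradiction.

So $\tilde H$ is defined and constant on the limit set, which forces $v=0$ and then $W'=0$. The limit set is thus one of finitely many equilibria. By (9), each is a sink or a saddle, so at most two nonconstant orbits emanate from it. This case gives the finitely many exceptions.

*Unbounded $\tilde H$.* Now $E/W\to\infty$, so $y>\frac12$ at all sufficiently early times and $v$ keeps one sign. Take $v>0$, so that $\phi$ decreases towards the past.

In this region $h\le Cv$, $0<E\le v^2$ and $c_s^2\le2$. Hence $|dv/d\phi|\le Cv/U$. If $\phi$ stayed away from $\phi_1$, then $v$ and $\tilde H$ would be bounded. Therefore $\phi\to\phi_1$ and $\ln U\to-\infty$.

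Since $\partial_\tau\ln U=U'v$ and $W/E\to0$, Eq. (10) becomes

$$
\frac{d\ln v}{d\ln U}=\frac{c_s^2(2y-1)}{y}\left[1-(1+o(1))\frac{\sqrt{M(y)}}{m}\right]. \tag{11}
$$

Fix a small $\delta>0$. For small enough $U$, the right-hand side is negative on $\frac12<y\le y_*-\delta$ and positive on $y_*+\delta\le y<1$. It is bounded away from zero on compact subsets of these ranges. As $\ln U\to-\infty$, the variable $y$ must therefore enter $[y_*-\delta,y_*+\delta]$ and remain there.

Thus the orbit converges to the equilibrium of Sec. 3.2, and $\tau\to-\infty$. Since $dt/d\tau=\sqrt{(1+y)Q}$ has a positive limit, also $t\to-\infty$. At every finite time $W>0$ and $y<1$, so both metrics are regular. This proves Theorem 1. ∎

## 4. Tensor perturbations

A tensor mode $\xi$ of wavenumber $k$ is common to both metrics and obeys the wave equation of $q$ [4,6]. In our variables,

$$
\xi_{\tau\tau}+\Theta\,\xi_\tau+k^2(U/\tilde a)^2\,\xi=0 . \tag{12}
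$$

The energy $\mathcal E=\xi_\tau^2+k^2(U/\tilde a)^2\xi^2$ satisfies

$$
\mathcal E_\tau=-2\Theta\,\xi_\tau^2-2\mathcal H\,k^2(U/\tilde a)^2\xi^2 .
$$

It decays exponentially at a stable end. Hence, **on the bounces of Theorem 1, every tensor mode has finite limits as $t\to\pm\infty$.**

The squared propagation speeds measured with $g$ are $(1-y)/(1+y)$ for tensor modes and $c_s^2(1-y)/(1+y)$ for scalar modes. Both lie in $(0,1]$. They stay away from zero because $y_*<1$, whereas the loitering and maximal-pressure states have $y\to1$.

The next result shows why the conditions in (V1) are needed.

**Proposition 2.** *Let $\epsilon>0$. Consider a flat FLRW solution that has $\tilde H>0$ at some time and exists for all earlier $t$. Suppose that either*

*(a) $\inf W>0$ along its past, as happens for every potential $V\geq0$; or*

*(b) towards the past, $\tilde H\to\infty$ and $\phi$ tends to a double zero of $W$ with $0<\epsilon V''<3/2$.*

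*Then, for every $k$, some tensor mode is unbounded as $t\to-\infty$.*

*Proof.* We first show that $\mathcal J=\tilde a^3\tilde H$ is bounded in the past. This is clear if $\tilde H$ is bounded, so assume $\tilde H\to\infty$. Then $y>\frac12$ at early times, and (4) gives

$$
\frac{d\ln\mathcal J}{dT}=\frac{W-(1-y)Q}{W\tilde H}\ \ge\ \frac{1-y}{y}\,\frac{d\ln\tilde H}{dT}.
$$

Integrating backwards, it suffices to show that $1-y\le C\tilde H^{-r}$ for some $r>0$.

In case (a), this follows from $(1-y)^{-3/2}\ge E=W(3\tilde H^2-1)$.

In case (b), Eq. (11) still holds, and its bracket is now negative and bounded away from zero. So $y\to1$, and $d\ln v/d\ln U\to1-\sqrt{3/2}/m<0$. Hence $1/U\le v^{r'}$ at early times, for some $r'>0$. The bounds $\tilde H\le Cv/U$ and $1-y\le Cv^{-4/3}$ then give the claim.

Next, (4) gives

$$
\Big(\frac{d\ln\tilde a}{dt}\Big)^2=\frac{W\tilde H^2}{(1+y)Q}=\frac{W+E}{3(1+y)Q}.
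$$

The last expression has a positive lower bound for $y\ge\frac34$. In case (a), the middle one has a positive lower bound for $y\le\frac34$. In both cases, therefore, $\tilde a\to0$ as $t\to-\infty$.

Define a time $\chi$ by $d\chi=dT/\tilde a^3=d\ln\tilde a/\mathcal J$. It tends to $-\infty$, and (12) becomes

$$
\xi_{\chi\chi}+k^2\tilde a^4\xi=0 .
$$

A bounded solution has $\xi_{\chi\chi}\to0$, and then $\xi_\chi\to0$ by Landau's interpolation inequality. Two independent bounded solutions would have a Wronskian tending to zero. This is impossible, since the Wronskian is a nonzero constant. ∎

For $\epsilon>0$, case (a) answers the question left open in [3]: its massless and massive models have no past-eternal expanding solution on which all tensor modes are bounded. Case (b) shows that the constant $3/2$ cannot be lowered. We do not treat the borderline value.

## 5. Nonlinear stability

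Compactify space to $\mathbb T^3$. Initial data for (3) consist of the spatial metric $q_{ij}$, its second fundamental form $K_{ij}$, the field $\phi$ and its normal derivative $v$, subject to the Einstein constraints. They determine the physical metric through (2).

**Theorem 3.** *Fix one of the bounces of Theorem 1 and one of its time slices. There is an integer $s$ such that all smooth data sufficiently close in $H^s$ to the FLRW data generate a solution of (1) on $\mathbb R\times\mathbb T^3$ with the following properties.*

1. *Both metrics are smooth and Lorentzian. The physical metric $g$ is timelike and null geodesically complete to the past and to the future.*
2. *The quantities $\phi$ and $X$, and all scalar polynomial invariants of the curvature of $g$ and its covariant derivatives, are bounded. The curvature approaches that of de Sitter space exponentially fast, with rate $H_-$ in the past and $\sqrt{\Lambda/3}$ in the future.*
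3. *In the coordinates constructed below, $g_{ij}/(\det g_{ij})^{1/3}$ converges at both ends. It stays arbitrarily close to $\delta_{ij}$ for all time if the data are close enough.*

Here "rate" means the Hubble rate of the limiting de Sitter space.

Data without symmetry are abundant. On a slice where the background has $v\ne0$, keep $\phi$ constant and choose any nearly flat $q_{ij}$. Set $K_{ij}=\tilde Hq_{ij}+\Xi_{ij}$, with $\Xi$ small, transverse and traceless. The momentum constraint holds, and the Hamiltonian constraint ${}^3R+6\tilde H^2-|\Xi|^2=2(1+E/W)$ can be solved pointwise for $v$.

Cauchy stability handles any compact interval $[T_-,T_+]$. By time reversal, it remains to study the future of a slice on which the solution is close to a stable end. Sections 5.1–5.4 do this.

### 5.1. Gauge and evolution equations

Write $q=-N^2d\tau^2+q_{ij}dx^idx^j$ and $n=N/U$. We now fix $\tau$ by the semilinear wave equation

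$$
\Box_q\tau=\frac FN,\qquad F=-\frac{\Theta_*+\ln n}{U}, \tag{13}
$$

with $\tau=0$ and $n=1$ on the initial slice. This gauge exists locally in any smooth solution.

Let $e_0=N^{-1}\partial_\tau$, and let $e_I=e_I^i\partial_i$ be an orthonormal triad, Fermi-Walker transported along $e_0$. Define

$$
K_{IJ}=q(\nabla_{e_I}e_0,e_J),\quad \theta=K_{II},\quad \gamma_{IJC}=q(\nabla_{e_I}e_J,e_C),\quad \beta_I=e_I\ln N,\quad v=e_0\phi,\quad v_I=e_I\phi,
$$

and put $w_J=\beta_J+\gamma_{CJC}$. Repeated triad indices are summed, and $D$ is the spatial connection. Equation (13) is equivalent to $e_0\ln N=\theta+F$. The commutator is $[e_0,e_I]=\beta_Ie_0-K_{IJ}e_J$.

The $3+1$ equations are

$$
\begin{aligned}
e_0e_I^i&=-K_{IJ}e_J^i,\\
e_0K_{IJ}&=-e_C\gamma_{(IJ)C}+e_{(I}w_{J)}-\theta K_{IJ}+R_{IJ}+\mathcal Q_{IJ},\\
e_0\gamma_{IJC}&=D_JK_{CI}-D_CK_{JI}-K_{IB}\gamma_{BJC}+K_{IC}\beta_J-K_{IJ}\beta_C .
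\end{aligned}\tag{14}
$$

Here $\mathcal Q_{IJ}$ is a quadratic form in $(\gamma,\beta)$ with constant coefficients. The second equation is the usual evolution equation for $K$, with

$$
{}^3R_{IJ}=e_C\gamma_{IJC}-e_I\gamma_{CJC}+O(\gamma^2),\qquad N^{-1}D_ID_JN=e_I\beta_J-\gamma_{IJC}\beta_C+\beta_I\beta_J .
$$

The third follows from the Codazzi identity and the pair symmetry of the Riemann tensor.

Commuting $e_J$ through the gauge condition gives

$$
e_0\beta_J=e_J\theta+e_JF+(\theta+F)\beta_J-K_{JC}\beta_C .
$$

Add the trace of the third equation in (14), and use the momentum constraint $D_CK_{CJ}-e_J\theta=R_{0J}$ in both. The result is

$$
e_0w_J=D_CK_{CJ}-2R_{0J}+e_JF+(2\theta+F)\beta_J-2K_{JC}\beta_C-K_{CB}\gamma_{BJC}. \tag{15}
$$

The scalar field satisfies

$$
\begin{aligned}
-\mathcal G^{00}(e_0v-\beta_Iv_I)&=2\mathcal G^{0I}(e_Iv-K_{IJ}v_J)+\mathcal G^{IJ}(e_Iv_J-K_{IJ}v-\gamma_{IJC}v_C)+\frac{W'}{W}(1+y)E,\\
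e_0v_I&=e_Iv+\beta_Iv-K_{IJ}v_J .
\end{aligned}\tag{16}
$$

We use these equations only to estimate solutions of (3), so propagation of the constraints need not be proved separately.

### 5.2. Rescaled variables

Set

$$
\hat e_\mu=Ue_\mu,\qquad UK_{IJ}=h\delta_{IJ}+\Sigma_{IJ},\qquad \hat\gamma=U\gamma,\qquad \hat w=Uw,
$$

with $\Sigma$ traceless. Then $\hat e_0=n^{-1}\partial_\tau$. We also need

$$
\alpha_I\equiv U\beta_I-U'v_I=\hat e_I^i\,\partial_i\ln n . \tag{17}
$$

Collect the unknowns into

$$
u=(\hat e_I^i,\ \phi-\phi_*,\ v-v_*,\ h-h_*,\ \Sigma,\ \ln n,\ \hat w,\ v_I,\ \hat\gamma).
$$

Multiply (16) and the first equation of (14) by the appropriate power of $U$, and the other equations by $U^2$. For any quantity $\psi$,

$$
U^2e_\mu\psi=\hat e_\mu(U\psi)-U'v_\mu\,U\psi,\qquad v_0\equiv v .
$$

The source terms become

$$
U^2R_{\mu\nu}=\big[W-(1-y^2)^{-1/2}\big]\eta_{\mu\nu}+\frac{v_\mu v_\nu}{1+y},\qquad U^2e_JF=U'v_J(\Theta_*+\ln n)-\alpha_J,\qquad U\frac{W'}W=2U' .
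$$

No negative power of $U$ survives. Every coefficient is therefore smooth near $u=0$, even when $U_*=0$. The system is closed by

$$
\partial_\tau\phi=nUv,\qquad \partial_\tau\ln n=n\,(\Theta-\Theta_*-\ln n). \tag{18}
$$

The rescaled system has two properties.

**It is symmetric hyperbolic.** Use the inner product $K_{IJ}K'_{IJ}+\frac12\gamma_{IJC}\gamma'_{IJC}+w_Jw'_J$, where primes here label a second set of variables. For a covector $\zeta$, the spatial symbol of (14)–(15) defines the bilinear form

$$
-\zeta_C\,(K'_{IJ}\gamma_{IJC}+K_{IJ}\gamma'_{IJC})+\zeta_I\,(K'_{IJ}w_J+K_{IJ}w'_J),
$$

which is symmetric. The scalar block (16) becomes symmetric when its second equation is contracted with $\mathcal G^{IJ}$. At $u=0$ we have $-\mathcal G^{00}=c_s^{-2}>0$ and $\mathcal G^{IJ}=\delta^{IJ}$. The two blocks are coupled only through undifferentiated terms, and the remaining equations contain no spatial derivatives. Thus

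$$
A^0(u)\,\partial_\tau u=A^i(u)\,\partial_iu+\mathcal F(u), \tag{19}
$$

with symmetric matrices and $A^0>0$ near $u=0$. Moreover $\mathcal F(0)=0$, since $(\phi_*,v_*,h_*)$ is an equilibrium of (5).

**It is damped at each point.** Let $\mathcal R$ denote any term bounded by $C(|u|^2+|u||\partial u|)$, where $\partial$ is the spatial gradient. Every spatial derivative in the equations comes with a factor $\hat e_I^i$, so all derivative terms are of this type. In the variables with $\alpha$ in place of $\hat w$, we obtain

$$
\begin{aligned}
\partial_\tau\hat e_I^i&=-\mathcal H_*\hat e_I^i+\mathcal R,\\
\partial_\tau(\phi,v,h)&=\text{right-hand side of (5)}+\mathcal R,\\
\partial_\tau\Sigma_{IJ}&=-\Theta_*\Sigma_{IJ}+\mathcal R,\\
\partial_\tau\ln n&=-\ln n+(\Theta-\Theta_*)+\mathcal R,\\
\partial_\tau\alpha_I&=-\alpha_I+\mathcal R,\\
\partial_\tau v_I&=-\mathcal H_*v_I+v_*\alpha_I+\mathcal R,\\
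\partial_\tau\hat\gamma_{IJC}&=-\mathcal H_*\hat\gamma_{IJC}+h_*(\delta_{IC}\alpha_J-\delta_{IJ}\alpha_C)+\mathcal R .
\end{aligned}\tag{20}
$$

The equation for $\alpha$ uses (17), which gives $\alpha=\mathcal R$. Differentiating (17) in time, and using (18) and $\partial_\tau\hat e_I^i=O(|u|)$, also gives $\partial_\tau\alpha=\mathcal R$.

The linear part of (20) is block triangular. At a stable end, all its eigenvalues have negative real part. The change from $\alpha$ to $\hat w$ is a smooth invertible map fixing the origin, so it preserves this structure. Hence

$$
|\partial_\tau u-Lu|\le C\,(|u|^2+|u||\partial u|), \tag{21}
$$

for a constant matrix $L$ whose eigenvalues all have negative real part.

### 5.3. Decay and global existence

**Lemma 4.** *There are $s_0\in\mathbb N$ and $\nu,\delta_0,C>0$ with the following property. If a smooth $u$ satisfies (19) and (21) on $[0,\tau_1)\times\mathbb T^3$, and $\delta=\|u(0)\|_{H^{s_0}}\le\delta_0$, then*

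$$
\|u\|_{C^1}\le C\delta\,e^{-\nu\tau},\qquad \|u\|_{C^l}\le C_l\,e^{-\nu\tau}\quad\text{for all } l .
$$

*The constants $C_l$ may depend on the data, but not on $\tau_1$.*

*Proof.* Work on an interval where $\|u\|_{C^1}\le\delta_1$, with $\delta_1$ to be chosen. Take a scalar product for which $\langle u,Lu\rangle\le-3\nu|u|^2$. For small $\delta_1$, Eq. (21) gives at each spatial point

$$
|u|\le C\delta\,e^{-2\nu\tau}. \tag{22}
$$

Let

$$
\mathcal E_r^2=\sum_{|\mathbf i|\le r}\int\partial^{\mathbf i}u\cdot A^0\,\partial^{\mathbf i}u .
$$

Split $(A^0)^{-1}\mathcal F$ into its constant-coefficient linear part and a remainder vanishing to second order. Differentiate $(A^0)^{-1}$ times (19), multiply by $A^0$, and integrate by parts.

The linear part contributes at most $C_0\mathcal E_r^2$, with $C_0$ *independent of $r$*. The remainder, the commutators, and the terms containing $\partial_\tau A^0$ or $\partial_iA^i$ contribute at most $C_r\|u\|_{C^1}\mathcal E_r^2$, by the Moser inequalities [18]. Therefore

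$$
\frac{d\mathcal E_r}{d\tau}\le\big(C_0+C_r\|u\|_{C^1}\big)\,\mathcal E_r . \tag{23}
$$

Sobolev embedding and interpolation give

$$
\|u\|_{C^l}\le C\,\|u\|_{L^2}^{1-\vartheta}\,\|u\|_{H^r}^{\vartheta},\qquad \vartheta=\frac{l+2}{r}. \tag{24}
$$

Choose $s_0$ so large that $\vartheta=3/s_0$ satisfies $2\nu(1-\vartheta)-(C_0+1)\vartheta\ge\nu$. Then decrease $\delta_1$ so that $C_{s_0}\delta_1\le1$. Equations (22)–(24) yield $\|u\|_{C^1}\le C\delta e^{-\nu\tau}$. For small $\delta_0$ this is less than $\delta_1/2$, so by continuity the estimate holds on all of $[0,\tau_1)$.

Now $\|u\|_{C^1}$ is integrable in time, and (23) gives $\mathcal E_r\le C_r'e^{C_0\tau}$ for every $r$. Taking $r$ large in (24) proves the remaining bounds. ∎

On the background, $u$ tends to zero towards either end. Indeed, $\hat e_I^i=(U/\tilde a)\delta_I^i$ decays because $\mathcal H\to\mathcal H_*>0$. Choose $T_\pm$ far enough out, and then choose the perturbation small in $H^s$ with $s=s_0+2$. Cauchy stability makes Lemma 4 applicable on both slices $T=T_\pm$.

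Suppose the solution in the gauge (13) existed only up to a finite $\tau_1$. By Lemma 4, all derivatives of $u$ are bounded. The functions $U$ and $\det\hat e_I^i$ stay away from zero, since their logarithms have bounded time derivatives. The solution thus extends smoothly to the slice $\tau=\tau_1$, which is spacelike for $q$ and $\mathcal G$. The local theory continues it beyond that slice, and solving (13) continues the gauge. This is a contradiction, so the solution exists for all $\tau\ge0$.

### 5.4. Curvature and geodesic completeness

By (2), the components of the physical metric in the rescaled frame are

$$
g(\hat e_\mu,\hat e_\nu)=\frac{\eta_{\mu\nu}}{\sqrt{1-y^2}}-\frac{v_\mu v_\nu}{1+y}. \tag{25}
$$

The commutators of this frame are

$$
\begin{aligned}
[\hat e_0,\hat e_I]&=\alpha_I\hat e_0-(\mathcal H\delta_{IJ}+\Sigma_{IJ})\hat e_J,\\
[\hat e_I,\hat e_J]&=(\hat\gamma_{IJC}-\hat\gamma_{JIC})\hat e_C+U'(v_I\hat e_J-v_J\hat e_I).
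\end{aligned}
$$

All these coefficients are smooth functions of $u$. At $u=0$ they equal those of the de Sitter metric

$$
-\ell_0^2\,d\tau^2+\ell_1^2\,e^{2\mathcal H_*\tau}d\vec x^{\,2},\qquad \ell_0^2=(1+y_*)Q_*,\qquad \ell_1^2=(1-y_*^2)^{-1/2},
$$

in the frame $(\partial_\tau,\,e^{-\mathcal H_*\tau}\partial_i)$.

By Lemma 4 and (19), all space and time derivatives of $u$ decay exponentially. The Koszul formula then shows that the connection coefficients of $g$, its curvature, and the covariant derivatives of its curvature differ from their de Sitter values by $O(e^{-\nu\tau})$. Also $\phi$ and $X=-2Wy$ are bounded. This proves property 2.

Let $P=P^\mu\hat e_\mu$ be tangent to a causal geodesic of $g$ directed towards the end, with affine parameter $\sigma$. From (25), $P^0>0$ and $|P^I|\le CP^0$. The geodesic equation gives

$$
\frac{dP^0}{d\sigma}=-\mathcal H_*\frac{\ell_1^2}{\ell_0^2}P^IP^I+O(e^{-\nu\tau})(P^0)^2,\qquad \frac{d\tau}{d\sigma}=\frac{P^0}{n}.
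$$

Since $\mathcal H_*>0$, we have $d\ln P^0/d\tau\le Ce^{-\nu\tau}$, so $P^0$ is bounded. Hence $\tau$ grows at most linearly in $\sigma$. On a finite parameter interval the geodesic and its tangent remain in a compact set, so the geodesic is complete in that direction.

The rest of the space-time is foliated by compact $g$-spacelike slices. Every inextendible causal geodesic therefore crosses it and reaches both ends. This proves property 1.

Finally, the first equation of (14) gives

$$
\partial_\tau\big(e^{\mathcal H_*\tau}\hat e_I^i\big)=O(\delta e^{-\nu\tau})_{IJ}\;e^{\mathcal H_*\tau}\hat e_J^i .
$$

So $e^{\mathcal H_*\tau}\hat e_I^i$ converges, and it changes only by a matrix factor $1+O(\delta)$. We can make $\delta$ arbitrarily small by the choice of $T_\pm$ and of the data. Together with (25), and with Cauchy stability on $[T_-,T_+]$, this proves property 3 and completes the proof of Theorem 3. ∎

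## 6. Observational viability

Choose any $\epsilon,\Lambda,\mu,\phi_0>0$. There is an admissible potential that equals $\Lambda+\frac12\mu^2\phi^2$ for $|\phi|\le\phi_0$. It suffices to let $V$ turn over once on each side of this interval and descend to a sufficiently steep minimum at $-1/\epsilon$.

While the field stays in the interval, the equations are exactly those of the massive model of [3] with a cosmological constant, and they reduce to GR at densities well below $1/\epsilon$. With finitely many exceptions, every late-time history of that model that settles into the vacuum within this interval therefore acquires a complete and stable past.

Since $\epsilon$ can be arbitrarily small, the construction is compatible with any positive upper bound on it, including the one quoted in [3]. We do not derive a new observational bound.

## 7. Conclusion and discussion

We have shown that EiBI gravity with one canonical scalar field has an open set of initial data, with no symmetry, whose physical space-times are causally geodesically complete and have bounded curvature invariants and density. This strengthens the singularity avoidance studied in [3] from homogeneous, isotropic solutions to a nonlinear statement. It also removes the tensor instability of [4–6].

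A single inequality, $\epsilon V''>3/2$ at a minimum where $V=-1/\epsilon$, drives the mechanism. It gives $0<p<1/3$. The upper bound makes shear decay towards the past. The physical scale factor behaves as $T^{p-1}$ and diverges there, while physical time runs like $\ln T$.

The result has definite limits.

- The depth of the minimum is tuned. Proposition 2 shows that, for $\epsilon>0$, the potential must come arbitrarily close to this value if tensor modes are to be bounded on a past-eternal solution.
- Stability refers to small perturbations of data at a finite time. Other matter fields are not included.
- Completeness holds for $g$, the metric to which matter couples. The auxiliary metric is past incomplete, as the monotonicity of $\tilde H$ requires.
- The coefficient $W(1+y)$ of the graviton kinetic term tends to zero in the past. The same feature appears in models that evade the no-go theorems for complete cosmologies [19,20]. Whether quantum corrections stay under control in that limit is a separate question, which our classical theorem does not answer.
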